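\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\A{\mathsf{A}}
\def\B{\mathsf{B}}
\def\C{\mathsf{C}}

\begin{document}

\title{There is no partial geometry $pg(6,6,4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a partial geometry $pg(6,6,4)$ does not exist. Its points would be represented by vectors in a unimodular lattice of rank $21$, and all lattices other than $\Z^{21}$ are excluded by hand. The geometry would therefore come from a maximal arc of degree $3$ in a projective plane of order $9$, and such arcs are known not to exist. A condition of Bruck--Ryser type is obtained for configurations whose point graph is a conference graph. The two results determine all parameters of primitive strongly regular configurations with at most $80$ points.
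\end{abstract}

\maketitle

\section{Introduction}

A \emph{partial geometry} $pg(s,t,\alpha)$, as defined by Bose~\cite{Bose}, is a partial linear space with $s+1$ points on each line and $t+1$ lines on each point, in which a point outside a line is collinear with exactly $\alpha$ of its points. Its collinearity graph, or \emph{point graph}, is strongly regular. For $s=t$ it is a \emph{strongly regular configuration} in the sense of Abreu, Funk, Kr\v{c}adinac and Labbate~\cite{AFKL}. Such a configuration, with parameters $(v_k;\lambda,\mu)$, is a partial linear space with $v$ points and $v$ lines, all of degree $k$, whose point graph is a $SRG(v,k(k-1),\lambda,\mu)$. It is \emph{primitive} if $0<\mu<k(k-1)$.

The basic question is which parameters occur. For $1<\alpha<\min(s,t)$ and fewer than $70$ points, the answer has been known since 1983. Up to duality there are three feasible cases. There is no $pg(3,4,2)$~\cite{DC}, there are two $pg(4,6,3)$~\cite{Mathon}, and there is no $pg(5,8,4)$~\cite{LTSM}. The next case is $pg(6,6,4)$, with $70$ points. It is recorded as open in \cite[Section~5]{AFKL}, and we settle it.

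\begin{theorem}\label{main}
There is no partial geometry $pg(6,6,4)$.
\end{theorem}

In the three smaller cases, as for the McLaughlin geometry~\cite{OS}, the possible point graphs were known in advance. The graphs $SRG(70,42,23,28)$ have not been classified. Each of the more than $10^{16}$ Steiner triple systems of order $21$~\cite{HO} gives one, with disjoint triples adjacent.

A \emph{maximal arc} of degree $d$ in a projective plane is a non-empty set of points met by every line in $0$ or $d$ points. Thas~\cite{Thas} and Wallis~\cite{Wallis} observed that the points outside a maximal arc and the lines meeting it form a partial geometry. For degree $3$ and order $9$ this would be a $pg(6,6,4)$. The parameters of a partial geometry do not in general force it to come from an arc, as one of the two $pg(4,6,3)$ shows; see Gezek and Tonchev~\cite{GT}. Most of this paper is devoted to proving that here they do.

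\begin{theorem}\label{embed}
Every $pg(6,6,4)$ arises from a maximal arc of degree $3$ in a projective plane of order $9$.
\end{theorem}

The proof assumes no symmetry and uses no computer. Theorem~\ref{main} then follows from two published computer classifications. There are exactly four projective planes of order $9$ (Lam, Kolesova and Thiel~\cite{LKT}), and none of them contains a maximal arc of degree $3$ (Penttila and Royle~\cite{PR}).

Representing a graph in a lattice goes back to Cameron, Goethals, Seidel and Shult~\cite{CGSS}. Lattices generated by vectors of norm $3$ were applied to graphs by Koolen and his coauthors~\cite{KRY,KYY}. The closest precedent for our method is the work of Akiyama~\cite{Ak}, who excluded $SRG(266,45,0,9)$ by completing a lattice to a unimodular one and taking moments on its root components. In our case the graphs exist, so the lines have to be used as well.

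In Section~\ref{sec2} we construct the lattice and use a theorem of Elkies to reduce to $\Z^{21}$ and four other lattices. These four are excluded in Sections~\ref{sec3} and~\ref{sec4}, and the plane is built in Section~\ref{sec5}. In Section~\ref{sec6} we prove a necessary condition involving fourth power residues. It removes the two smallest open cases in the table of~\cite{AFKL}, and this completes the list of parameters with $v\le 80$.

\section{Definitions and conditions on the lattice}\label{sec2}

Our reference for lattices is~\cite{CS}. The \emph{norm} of a vector $y$ is $(y,y)$, and a \emph{root} is a lattice vector of norm $2$. A vector $w$ of an integral lattice is \emph{characteristic} if $(w,y)\equiv(y,y)\pmod 2$ for all lattice vectors $y$. In a unimodular lattice, the norm of a characteristic vector is congruent to the rank modulo $8$. We write $[P]$ for $1$ or $0$ according as the statement $P$ is true or false.

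Until the end of Section~\ref{sec5}, $X$ is the point set of a $pg(6,6,4)$. The adjacency matrix $A$ of the point graph has eigenvalues $42$, $2$, $-7$ with multiplicities $1$, $49$, $20$. Hence $G=2I+J-A$ has eigenvalues $30$, $0$, $9$, and $G^2=9G+9J$. We regard $X$ as a spanning subset of $\R^{21}$ with Gram matrix $G$. Thus points have norm $3$, and two distinct points have inner product $0$ if they are collinear and $1$ otherwise.

The sum of the points of a line has inner product $3$ with every point. Therefore \emph{all lines have the same sum} $u$, and $(u,u)=21$. Put $m(y)=(y,u)$. For all $y,z\in\R^{21}$,
\begin{equation}\label{mom}
\sum_{x\in X}(x,y)=10\,m(y),\qquad
\sum_{x\in X}(x,y)(x,z)=9(y,z)+m(y)m(z),
\end{equation}
since these identities hold for $y,z\in X$. The second one can be written as
\begin{equation}\label{frame}
\sum_{x\in X}(x,y)\,x=9y+m(y)u.
\end{equation}
Let $\Lambda$ be the lattice generated by $X$, and let $\Lambda^*$ be its dual.

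\begin{lemma}\label{short}
Let $y\in\Lambda^*$ with $m(y)\ge0$.
\begin{enumerate}
\item[(a)] If $y$ has norm $1$, then $m(y)=1$ and $(x,y)\in\{0,1\}$ for all $x\in X$. The ten points with $(x,y)=1$ meet every line once.
\item[(b)] If $y$ has norm $2$, then $m(y)\in\{0,2\}$. If $m(y)=2$, then exactly one point has $(x,y)\notin\{0,1\}$, and for this point $(x,y)\in\{-1,2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $m=m(y)$ is an integer with $m^2\le 21(y,y)$, and
$$\sum_{x\in X}(x,y)\bigl((x,y)-1\bigr)=9(y,y)+m^2-10m.$$
The terms on the left are even and non-negative. This leaves only the stated values of $m$. The sum is $0$ in (a), and it is $2$ in (b) when $m=2$.
\end{proof}

We call a vector as in (a) an \emph{ovoid vector}, and the point in (b) the \emph{exceptional point} of $y$.

\begin{lemma}\label{unimod}
Every integral lattice in $\R^{21}$ containing $X$ lies in a unimodular lattice $L\subset\R^{21}$, and $u$ is characteristic in $L$.
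\end{lemma}

\begin{proof}
Let $L$ be a maximal integral overlattice. By~\eqref{frame} we have $9\Lambda^*\subseteq\Lambda$. The vector $u$ is characteristic in $\Lambda$, and this property passes to integral overlattices of odd index.

By maximality, no vector of $L^*\setminus L$ has integral norm. For $y\in L^*$ the norm $(9y,y)$ of $3y$ is an integer, so $3y\in L$. Thus $L^*/L$ is an anisotropic quadratic space over the field of order $3$. If it is non-zero, it is $\langle\frac13\rangle$, $\langle\frac23\rangle$ or $\langle\frac13,\frac13\rangle$. Gluing $L$ to $A_2$, $E_6$ or $A_2^2$, respectively, gives a unimodular lattice of rank $23$, $27$ or $25$. The added lattice is even and the index is odd, so $u$ is still characteristic. This contradicts $(u,u)=21$.
\end{proof}

We fix such a lattice $L$. If there is an ovoid vector $e$, then $\Lambda+\Z e$ is integral, and we choose $L$ to contain $e$.

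\begin{lemma}\label{shadow}
Every characteristic vector of $L$ has norm at least $13$.
\end{lemma}

\begin{proof}
Otherwise there is a characteristic vector $w$ of norm $5$ with $m=m(w)\ge0$. The numbers $(x,w)$ and $m$ are odd. By~\eqref{mom} we have $45+m^2\ge70$, and $m^2\le105$, so $m\in\{5,7,9\}$. The vector $y=\frac12(\frac13u-w)$ lies in $\Lambda^*$, has norm $(11-m)/6$, and satisfies $m(y)=(7-m)/2$.

If $m=9$, the integers $(x,y)$ have sum $-10$ and sum of squares $4$, which is impossible. If $m=7$, they have sum of squares $6$ and sum $0$ on each line. This is impossible too, because each of the seven lines through a point with $(x,y)\ne0$ must contain a second such point.

Hence $m=5$ for every such $w$, and $y$ is an ovoid vector. By its choice, $L$ contains an ovoid vector $e$, and $(w,e)=\pm1$. Then $w'=w-2(w,e)e$ is characteristic of norm $5$ with $m(w')\in\{3,7\}$, a contradiction.
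\end{proof}

We use the following result from~\cite{El}, where it is Theorem~1 together with the table after its proof.

\begin{theorem}[Elkies]\label{elkies}
Let a positive definite unimodular lattice of rank $n$, $1\le n\le21$, have no vector of norm $1$ and no characteristic vector of norm less than $n-8$. Then its root system has rank $n$ and is one of
$$E_8,\ D_{12},\ E_7^2,\ A_{15},\ D_8^2,\ A_{11}E_6,\ D_6^3,\ A_9^2,\ A_7^2D_5,\ D_4^5,\ A_5^4,\ A_3^7.$$
\end{theorem}

Write $L=\Z^j\perp L_0$, where $L_0$ has no vector of norm $1$ and has rank $n=21-j$. By Lemma~\ref{short}, $\Z^j$ has an orthonormal basis of ovoid vectors $e_1,\dots,e_j$. By Lemma~\ref{shadow}, Theorem~\ref{elkies} applies to $L_0$ if $n>0$.

For an irreducible component $R$ of the root system of $L_0$, let $y_R$ be the projection of $y$ on the span of $R$. A vector in this span is \emph{minuscule} if its inner products with all roots of $R$ are $0$ or $\pm1$. Such a vector has minimal norm in its coset of the root lattice. By Lemma~\ref{short}(b), $\frac12u_R$ is minuscule. So is $x_R$ for every point $x\in L_0$, since a root $y$ with $(x,y)=2$ would give a vector $x-y\in L_0$ of norm $1$.

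\begin{proposition}\label{cases}
Either $j=21$, or $j=9,3,1,0$ and the root system of $L_0$ is $D_{12}$, $D_6^3$, $D_4^5$, $A_3^7$, respectively.
\end{proposition}

\begin{proof}
We may assume $0<j<21$. The projection of a point on $\Z^j$ is a sum of distinct vectors $e_i$. It is not a sum of two, because $L_0$ has no vector of norm $1$. By~\eqref{mom}, any two of the $e_i$ occur together in exactly one point. So the points in $\Z^j$ form a Steiner triple system, and $j\equiv1,3\pmod6$.

Each $e_i$ occurs in $10-(j-1)/2=n/2$ further points $e_i+y$, where $y$ is a root of $L_0$ with $m(y)=2$. By~\eqref{frame}, these $n/2$ roots add up to the projection of $u$ on $L_0$, which has norm $n$. Their mutual inner products are at most $0$, so they are all $0$. Counting points gives $j(j-1)/6+jn/2\le70$, and hence $j\in\{1,3,7,9\}$.

For $R=E_7$ the norm of $u_R$ is at most $6$, which excludes $E_7^2$. For $R=A_{l-1}$, a sum of orthogonal roots has coordinates $0,\pm1$ in the usual model. The coordinates of $u_R$ are congruent modulo $2$, so its norm is $0$ or $l$. Since $10\nmid18$ and $6\nmid20$, this excludes $A_9^2$ and $A_5^4$.
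\end{proof}

\section{Root systems of type $D$}\label{sec3}

In this section $j\in\{9,3,1\}$, and all components are $D_l$ with $l=j+3$. The span of a component $R$ has an orthonormal basis $V$ such that the roots are $\pm a\pm b$ for distinct $a,b\in V$. We identify a subset of $V$ with its sum, and put $h=\frac12\sum_{a\in V}a$. The minuscule vectors are $0$, $\pm a$ and $h-S$ with $S\subseteq V$. Each $u_R$ has norm at most $l$, and these norms add up to $n$, so all are equal to $l$. We can therefore choose $V$ so that $u_R=2h$, using triality if $l=4$. Now $u$ is the all-one vector.

A pair $\{a,b\}\subseteq V$ is a \emph{chord} if some $e_i+a+b$ is a point, which we call a \emph{chord point}. By the proof of Proposition~\ref{cases}, the chords belonging to $e_i$ form a perfect matching of $V$. The $j$ matchings are disjoint, since distinct points have inner product at most $1$. The pairs that are not chords thus form a $2$-regular graph $C$ on $V$.

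A point in $L_0$ has non-negative inner product with every chord point. Its projection on $R$ is therefore $0$, an element of $V$, or $h-S$ with $S$ a possibly empty clique of $C$. In the last case the point is \emph{half-integral} on $V$.

\begin{lemma}\label{half}
Consider the points that are half-integral on $V$, and their sets $S$.
\begin{enumerate}
\item[(a)] Each edge of $C$ is contained in $S$ for exactly one of these points.
\item[(b)] Each $a\in V$ belongs to $S$ for exactly a quarter of these points.
\item[(c)] Each line contains an even number of these points. In particular, each of them is collinear with at least seven others.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{a,b\}$ be an edge of $C$ and $x$ the exceptional point of $a+b$. The value $(x,a+b)=2$ would make $\{a,b\}$ a chord, so the value is $-1$. This gives (a). By~\eqref{mom}, $\sum_x(x,a)((x,a)-1)=0$. A half-integral point contributes $\frac34$ if $a\in S$ and $-\frac14$ otherwise, and the other points contribute $0$. This gives (b). Finally, (c) holds because $u$ has integral coordinates.
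\end{proof}

\begin{proposition}\label{D12}
The root system of $L_0$ is not $D_{12}$.
\end{proposition}

\begin{proof}
A half-integral point is $h-S$ with $|S|=3$, since $m(x)=3$. By Lemma~\ref{half}(a) there are exactly four of them, contrary to (c).
\end{proof}

\begin{proposition}\label{D6}
The root system of $L_0$ is not $D_6^3$.
\end{proposition}

\begin{proof}
Index $V_i$, $h_i$, $C_i$ by $i\in\Z_3$, and let $o$ be the point $e_1+e_2+e_3$. A point in $L_0$ is either a \emph{transversal}, that is, a sum of one element from each $V_i$, or has the form $(h_i-S)+(h_{i'}-T)$ with $|S|+|T|=3$. Two transversals share at most one element.

\emph{Step 1: the half-integral points.} For a given pair $(i,i')$ the parity of $|S|$ is constant. Otherwise the difference of two points, reduced modulo the root lattice, would give a root $a+a'$ with $a\in V_i$ and $a'\in V_{i'}$. Also,
$$(h-S,h-S')=\tfrac12(3-|S|-|S'|)+|S\cap S'|,$$
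so the two pairs containing $i$ have opposite parities on $V_i$. We can thus number the components so that the set $H_i$ of points half-integral on $V_i$ and $V_{i+1}$ consists of $p_i$ points with $(|S|,|T|)=(0,3)$ and $q_i$ points with $(|S|,|T|)=(2,1)$.

Lemma~\ref{half}(a) gives $q_i+3p_{i-1}=6$. By (b), the sets on $V_i$ have average size $\frac32$, so $q_i+3p_{i-1}=3p_i+q_{i-1}$. It follows that all $p_i$ have the same value $p\le2$, and that $12-4p$ points are half-integral on $V_i$. By (c), $p\ne2$. If $p=1$, these eight points must be pairwise collinear. But then $C_i$ consists of two triangles, and two points of $H_i$ whose sets $S$ meet are not collinear. Hence $p=0$, and (a) and (b) give
$$H_i=\{x_t=(h_i-S_i(t))+(h_{i+1}-t) \mid t\in V_{i+1}\},$$
where $S_i$ is a bijection from $V_{i+1}$ to the edges of $C_i$. A transversal through $a\in V_i$ and $b\in V_{i+1}$ has inner product $-[a\in S_i(b)]$ with $x_b$, so
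\begin{equation}\label{avoid}
a\notin S_i(b).
\end{equation}

\emph{Step 2: the lines.} Points $x_t,x_b\in H_i$ are collinear if and only if $S_i(t)\cap S_i(b)=\emptyset$. Points $x_t\in H_i$ and $x_a\in H_{i-1}$ are collinear if and only if $a\notin S_i(t)$. So $x_t$ is collinear with three points of $H_i$ and four points of each of $H_{i\pm1}$. By Lemma~\ref{half}(c), each line through $x_t$ has exactly one further point in $H_i\cup H_{i-1}$ and exactly one in $H_i\cup H_{i+1}$. Thus a line with half-integral points has either two from one $H_i$, or one from each $H_i$.

The other five points of a line $x_tx_b$ of the first kind partition
$$\{e_1,e_2,e_3\}\cup S_i(t)\cup S_i(b)\cup\{t,b\}\cup V_{i+2}.$$
They must be three chord points and two transversals. By~\eqref{avoid}, the transversal through $b$ meets $V_i$ in an element $f(t,b)$ of $S_i(t)$. The two elements of $S_i(t)\cup S_i(b)$ other than $f(t,b)$ and $f(b,t)$ form a chord.

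Each chord of $V_i$ arises in this way from exactly one pair $\{t,b\}$. Indeed, its chord point is collinear with two points of $H_{i-1}$ and four of $H_i$. A line with two points of $H_{i-1}$ has no chord in $V_i$. So the chord point lies on exactly two lines of the second kind, and the other two points of $H_i$ lie on one line with it.

The point $o$ is collinear with all points in $L_0$, so it lies on six lines of the second kind. We use them to identify the three sets $V_i$ with one set $V$, so that the line $\ell_t$ contains $o$ and the three points with index $t$. Its other points are three transversals, which cover $\{t\}\cup S_i(t)$ in each $V_i$. Here $t\notin S_i(t)$. By~\eqref{avoid} one of the transversals is $(t,t,t)$. The other two match $S_i(t)$ with $S_{i+1}(t)$. Since two points lie on at most one line, we obtain the following.
\begin{enumerate}
\item[(i)] For fixed $b$, the three elements $f(t,b)$ are distinct and different from $b$.
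\item[(ii)] If $a\in S_i(t)$ is matched with $b\in S_{i+1}(t)$, then $a\notin S_i(b)\cup\{b\}$, and $a\ne f(t,b)$ when the latter is defined.
\end{enumerate}

\emph{Step 3: some $C_i$ is a hexagon.} If $C_i$ consists of two triangles, then (i) shows that $S_i(b)\cup\{b\}$ is one of them for every $b$. By (ii), $S_{i+1}(t)$ then lies in the triangle of $C_i$ not containing $t$. If $C_{i+1}$ also consisted of two triangles, the three vertices of one of them would lie in pairwise different triangles of $C_i$. This is impossible.

\emph{Step 4: the hexagon.} Let $C_i$ be a hexagon, with $V=\Z_6$ and edges $I_k=\{k,k+1\}$. Write $I_k=S_i(t_k)$ and $t_k=k+d_k$, where $2\le d_k\le5$. The $t_k$ are distinct, so $\sum d_k\equiv0\pmod6$. Reflecting the hexagon replaces the values $d$ by $7-d$. By (i), $f(t,t_k)$ is the end of $S_i(t)$ farther from $t_k$ on the path $k+2,\dots,k+5$, and the chord uses the nearer end.

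The chord $\{k,k+2\}$ can only come from one of the pairs $\{I_k,I_{k+2}\}$, $\{I_{k-1},I_{k+1}\}$, $\{I_{k-1},I_{k+2}\}$. As a chord is not an edge, it does so precisely when
$$d_k=2,\qquad d_{k+1}=5,\qquad d_{k-1}\le3<d_{k+2},$$
respectively. So exactly one of these conditions holds for each $k$.

Call $k$ \emph{low} if $d_k\le3$ and \emph{high} otherwise. If all $k$ are low, then all $d_k=2$, and the case where all are high is its reflection. If $k$ is high and $k+1$ is low, then $k-1$ is low and $k+2$ is high. So in the remaining case low and high indices alternate, and $(d_k,d_{k+1})$ is $(2,4)$ or $(3,5)$ for low $k$. By the congruence, the same pair occurs three times. Up to symmetry, $(d_k)$ is therefore $(2,2,2,2,2,2)$ or $(2,4,2,4,2,4)$.

Apply (ii) with $t=t_k$. It says that $k+1$ is matched with some $t_{k-c}$ such that $d_{k-c}\ge c+2$, and $k$ with some $t_{k+c'}$ such that $d_{k+c'}\le5-c'$, where $c,c'\in\{1,2,3\}$. This excludes the constant sequence. For the other sequence it gives
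$$S_{i+1}(t_k)=\begin{cases}
\{t_{k-1},t_{k+1}\}\text{ or }\{t_{k-1},t_{k+2}\}&\text{for even }k,\\
\{t_{k-2},t_{k+1}\}\text{ or }\{t_{k-2},t_{k+3}\}&\text{for odd }k.
\end{cases}$$
The first entries already cover each vertex of odd index twice, so the second option holds for even $k$. The six edges are distinct, so it holds for odd $k$ too. Hence
$$\begin{array}{lll}
S_i(t)=\{t-2,t-1\},& S_{i+1}(t)=\{t+2,t+1\}&\text{for even }t,\\
S_i(t)=\{t+2,t+3\},& S_{i+1}(t)=\{t-2,t+1\}&\text{for odd }t.
\end{array}$$
Thus $C_{i+1}$ is also a hexagon, with the same bipartition. Let $\rho_i(t)$ be the element of $S_i(t)$ in the same part as $t$. The formulas show that $\rho_i$ is a permutation of order $3$ and $\rho_{i+1}=\rho_i^{-1}$. Going around the three components gives $\rho_i=\rho_i^{-1}$, a contradiction.
\end{proof}

\begin{proposition}\label{D4}
The root system of $L_0$ is not $D_4^5$.
\end{proposition}

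\begin{proof}
\emph{Step 1: the points.} The three non-zero classes of $D_4^*/D_4$ contain $h$, $a$ and $h-a$, respectively. Two of them have integral inner product if and only if they are equal. The glue code $L_0/D_4^5$ has $32$ words and minimum weight at least $3$. Every triple of components supports a non-zero word, since $32>4^2$. It supports only one, since two such words would differ in all three places and have non-integral inner product. Similarly, two words of weight $3$ agree on the intersection of their supports if it has size $1$, and differ in both places if it has size $2$.

It follows that in each component the class of $h$ occurs in exactly two words of weight $3$, whose supports meet only there. Since $u$ is characteristic, it occurs zero or two times in each word. The resulting five pairs of components are distinct and form a pentagon. Index the components by $\Z_5$ so that the pairs are $\{i-1,i+1\}$. The third place of the corresponding word cannot be $i\pm3$, so it is $i$. Replacing the basis $V_i$ by $\{h_i-a\mid a\in V_i\}$ if necessary, we may assume that the entry there is the class of $a$. This determines the other five words. Since $m(x)=3$, the points in $L_0$ fall into the sets
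\begin{align*}
P_i&:\quad h_{i-1}+a+(h_{i+1}-S),\\
Q_i&:\quad (h_{i-1}-S)+a+h_{i+1},\\
T_i&:\quad a+(h_{i+2}-c)+(h_{i+3}-d).
\end{align*}
Here $a\in V_i$, $c\in V_{i+2}$, $d\in V_{i+3}$, and $S$ is an edge of the appropriate $4$-cycle.

Lemma~\ref{half}(a) gives $|P_{i-1}|+|Q_{i+1}|=4$. From $\sum_x(x,2h_i)((x,2h_i)-1)=12$, to which the chord points contribute $4$, we get $|P_{i+1}|+|Q_{i-1}|=4$. From $\sum_x(x,2h_{i-1})(x,2h_{i+1})=16$ we get $|T_{i-1}|+|T_{i+1}|=16$. Hence $|P_i|=p$, $|Q_i|=4-p$ and $|T_i|=8$ for all $i$. Opposite edges of $C_i$ belong both to $P_{i-1}$ or both to $Q_{i+1}$, for otherwise their points have inner product $-1$. So $p$ is even. After possibly reversing the indices, $p\in\{2,4\}$.

Project on the span of $V_0$ and work modulo $\R h_0$. Let $\pi$, $\kappa$, $\tau_i$ be the images of the sums of $P_0$, $Q_0$, $T_i$. The sums of $P_4$ and $Q_1$ have image $0$. Equation~\eqref{frame} with $y=2h_1,\dots,2h_4$ gives $\tau_3+2\kappa=\tau_0+\tau_2=\tau_0+\tau_3=\tau_2+2\pi=0$. Therefore
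\begin{equation}\label{pikappa}
\pi=\kappa,\qquad \tau_2=-2\kappa.
\end{equation}

\emph{Step 2: $p=4$.} Suppose $p=2$. Describe the two points of $P_4$ by $(a,S)$ and $(a',\bar S)$, and the two points of $Q_0$ by $(U,b)$ and $(\bar U,b')$, where bars denote complements. The inner product of $(a,S)$ and $(U,b)$ is $1-[a\in U]-[b\in S]$. The four inner products of this kind add up to $0$, so all vanish. It follows that the subsets
$$\{a\}\times\bar S,\quad \{a'\}\times S,\quad \bar U\times\{b\},\quad U\times\{b'\}$$
of $V_4\times V_0$ are disjoint. The pair $(c,d)$ of a point of $T_2$ avoids the first subset, because the inner product of this point with $(a,S)$ is $[d\in S]-[c=a]$. It avoids the others for the same reason. The eight points of $T_2$ have distinct pairs, which thus fill the rest of $V_4\times V_0$. Summing over them gives $\tau_2=2\kappa$. By~\eqref{pikappa}, $b+b'\in\R h_0$, which is false.

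\emph{Step 3: the lines.} Now $\pi=\kappa=0$, so the four points of each $P_i$ have distinct elements $a$. Computing inner products, we find that a point of $P_i$ is collinear with one point of $P_i$, with two points of $P_{i+1}$, with all points of $P_{i+3}$, and with one of the two chord points of $V_i$. A chord point of $V_0$ is collinear with $2,0,4,4,4$ points of $P_0,\dots,P_4$.

Each line contains exactly one chord point. We say that it is \emph{based at $i$} if the chord is in $V_i$. Let a line based at $0$ contain $w_i$ points of $P_i$ and $w_i'$ points of $T_i$. Then $w_1=0$, and taking inner products with $2h_i$ gives
$$2[i=0]+2w_{i+1}+w_i+w_i'+w_{i+2}'+w_{i+3}'=4.$$
The solution is
\begin{gather*}
w_0'=2+w_0-2w_3-w_4,\qquad w_1'=2+w_2-2w_4-w_0,\\
w_2'=w_2+w_3-2w_0,\quad w_3'=w_3+w_4-w_2,\quad w_4'=2+w_4+w_0-2w_2-w_3.
\end{gather*}
The \emph{type} of the line is the multiset containing $i$ with multiplicity $w_i$. For other lines, types are taken relative to the base. Since $w_i\le2$ and $w_i'\ge0$, the possible types are
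$$\emptyset,\quad 3,\quad 4,\quad 24,\quad 2244,\quad 023,\quad 0234.$$
Let $n_\theta$ count the lines of type $\theta$ through a given chord point. Counting the points of $P_0,P_2,P_3,P_4$ collinear with it gives
$$n_{023}+n_{0234}=2,\quad n_{24}+2n_{2244}=2,\quad n_3=2,\quad n_4+n_{0234}=2.$$
There are seven lines in all, so $n_{0234}+n_{2244}=1+n_\emptyset\ge1$.

Call the lines of type $2244$ \emph{double}. Each $P_i$ contains two collinear pairs, so the numbers of double lines based at $i-2$ and at $i-4$ add up to $2$. Hence exactly one double line is based at each $i$. Let $r_i$ be its chord point, and $r_i'$ the other chord point of $V_i$. No line of type $24$ passes through $r_i$, and some line of type $0234$ passes through $r_i'$.

For $x\in P_4$, let $N_k(\theta)$ be the number of lines of type $\theta$ through $x$ that are based at $4-k$. Count the two points of $P_0$ and the four points of $P_2$ collinear with $x$. One of the latter is on the unique line through $x$ based at $4$. We get
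\begin{gather}
N_2(023)+N_2(0234)+N_3(0234)+N_4(0234)=2,\label{two}\\
N_2(023)+N_2(0234)+N_4(0234)+N_4(24)+2N_4(2244)=3.\notag
\end{gather}
Consequently,
\begin{equation}\label{diff}
N_4(24)+2N_4(2244)=1+N_3(0234).
\end{equation}
By~\eqref{diff}, the two points of $P_4$ off the double line based at $0$ are joined to $r_0'$ by lines of type $24$. So a line of type $0234$ through $r_0'$ meets $P_4$ in a point $x$ of this double line. For this point $N_4(0234)\ge1$, and $N_3(0234)\ge1$ by~\eqref{diff}. The line $xr_2$ is not of type $24$. It is not double either, since $x$ is collinear with only one point of $P_4$. Thus $N_2(023)+N_2(0234)\ge1$, contradicting~\eqref{two}.
\end{proof}

\section{The root system $A_3^7$}\label{sec4}

In this section $L=L_0$ has root system $A_3^7$. The span of each component contains vectors $t_0,\dots,t_3$ with sum $0$ and $(t_a,t_b)=[a=b]-\frac14$, such that the roots are $t_a-t_b$. The non-zero minuscule vectors are $t_a$, $-t_a$ and $t_a+t_b$ $(a\ne b)$. They lie in the classes $1$, $-1$ and $2$ of $A_3^*/A_3=\Z_4$.

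The glue code $L/A_3^7$ is self-dual in $\Z_4^7$. Norms are integral, so its reduction modulo $2$ has only the weights $0$ and $4$, and has dimension at most $3$. The even words are twice the words of the dual binary code. This dual code has minimum weight at least $3$, and thus dimension at most $4$. So the two binary codes are the simplex code and the Hamming code. The components therefore form a Fano plane. A point of $X$ either has class $2$ on a Fano line, or has classes $\pm1$ on the complement of a Fano line, and it vanishes elsewhere. Any three coordinates of the Hamming code are independent, so each such complement is the support of exactly one pair $\pm w$ of words with odd entries.

The vectors $u_R$ have norms $0$, $3$ or $4$, with sum $21$. We may take $u_R=2t_0$ if the norm is $3$, and $u_R=2(t_0+t_1)$ if it is $4$. Since $L$ has no vector of norm $1$, the exceptional point of a root has inner product $-1$ with it.

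\begin{lemma}\label{norm3}
Every $u_R$ has norm $3$.
\end{lemma}

\begin{proof}
Otherwise the norm is $3$ on three components $F_i$, it is $4$ on three components $Y_i$, and it is $0$ on one component $Z$. As $u$ is characteristic, every Fano line contains an odd number of the $F_i$. So we can take the Fano lines to be $F_1F_2F_3$, $ZY_iF_i$ and $Y_iY_kF_l$, where $\{i,k,l\}=\{1,2,3\}$. The following table lists all possibilities for the support of a point and the values $(x,u_R)$ on it, and names the number of points of each kind.
$$\begin{array}{l|l|c||l|l|c}
F_1F_2F_3&1,1,1&n_1& Y_iY_kF_iF_k&1,-1,\frac32,\frac32&n_6\\[1mm]
ZY_iF_i&0,2,1&n_2& Y_iY_kF_iF_k&1,1,\frac32,-\frac12&n_7\\[1mm]
Y_iY_kF_l&2,0,1&n_3& Y_iY_kF_iF_k&1,1,\frac12,\frac12&n_8\\[1mm]
Y_iY_kF_l&2,2,-1&n_4& ZY_lF_iF_k&0,1,\frac32,\frac12&n_9\\[1mm]
ZY_1Y_2Y_3&0,1,1,1&n_5&&&
\end{array}$$
There are $12$ roots with $m=2$ in the $Y_i$, and $9$ in the $F_i$. Counting their exceptional points gives $n_3+2n_6=12$ and $2n_4+n_7=9$. Put $\xi_i=(x,u_{Y_i})$ and $\eta_i=(x,u_{F_i})$. Use~\eqref{mom} to sum the functions $\sum\binom{\xi_i}2$, $\sum\xi_i\eta_i$, $\sum_{i\ne k}\xi_i\eta_k$ and $\sum(\eta_i^2-(x_{F_i},x_{F_i}))$ over $X$. The results are
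\begin{align*}
n_2+n_3+2n_4+n_6&=18,& 2n_2+n_7+n_8&=36,\\
2n_3-4n_4+n_7+n_8+2n_9&=72,& 3n_6+n_7-n_8+n_9&=18.
\end{align*}
Successively, $n_2=6+n_6-2n_4$, $n_8=15-2n_6+6n_4$, $n_9=12+3n_6$, and $2(n_6-n_4)=3$. This is impossible.
\end{proof}

Now $u_R=2t_0$ in all components. Let $w$ be an odd word supported on the complement $Q$ of a Fano line. The corresponding vector $\sum\pm t_0$ has norm $3$, so its inner product with $u$ is odd. Hence one sign of $w$ differs from the other three, which distinguishes an element of $Q$. For two complements $Q\ne Q'$, orthogonality of the words says that exactly one of them has its distinguished element in $Q\cap Q'$. Draw arcs from the distinguished element of each $Q$ to its other elements. We get a tournament on seven vertices in which any two vertices have one common out-neighbour. The Paley tournament is the only such tournament. So we may index the components by $\Z_7$ in such a way that $i$ is distinguished in $i+\{0,3,5,6\}$.

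Let $\omega_i\in L$ have projection $-t_0$ at $i$, projection $t_0$ at $i+3$, $i+5$, $i+6$, and $0$ elsewhere. These vectors are orthogonal, have norm $3$, and add up to $u$. The \emph{profile} of a vector $x$ is $g(x)=(g_0,\dots,g_6)$, where $g_k=(x,\omega_k)$. The \emph{labels} at $i$ are the three vectors $t_a+\frac13t_0$ $(a\ne0)$ of component $i$. They are orthogonal to $t_0$ and have sum $0$, norm $\frac23$ and mutual inner products $-\frac13$. If $\bar x_i$ is the projection of $x$ on their plane, then
\begin{equation}\label{ip}
(x,y)=\tfrac13\,g(x)\cdot g(y)+\sum_i(\bar x_i,\bar y_i).
\end{equation}

Since $m(x)=3$, a point with support $i+\{0,3,5,6\}$ has projections
$$(-t_0;t_0,t_0,t_0),\quad(-t_a;t_b,t_0,t_0)\quad\text{or}\quad(t_0;-t_a,-t_b,-t_c),$$
up to the order of the last three, where $a,b,c\ne0$. A point supported on a Fano line has three projections of the form $t_0+t_a$. This gives the \emph{types} in Table~\ref{types} and their translates. A string such as $0123\bar5$ denotes the profile with $1$ at $0,1,2,3$, with $-1$ at $5$, and with $0$ elsewhere.

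\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
Type & Profile & $\bar x_i$ is minus a label at & $\bar x_i$ is a label at\\
\hline
$\omega_0$ & $(3,0,\dots,0)$ & & \\
$a_0$ & $0123\bar5$ & $0$ & $3$\\
$b_0$ & $0246\bar3$ & $0$ & $6$\\
$c_0$ & $0145\bar6$ & $0$ & $5$\\
$\gamma_0$ & $124$ & $3,6,5$ & \\
$\delta_0$ & $356$ & & $1,2,4$\\
\hline
\end{tabular}
\vskip 3mm
\caption{Types of points. For index $i$, add $i$ to all positions.}\label{types}
\end{table}

The list of types is invariant under translation of the indices and under \emph{doubling}, which maps $a_i\to b_{2i}\to c_{4i}$. It is also invariant under an isometry $\sigma$ that maps $\omega_i$ to $\omega_{-i}$ and the labels at $i$ to the negatives of the labels at $-i$. This isometry exchanges $\gamma_i$ and $\delta_{-i}$. All vectors of these types lie in $L$, so we may replace $X$ by its image under any of these maps.

On every line the profiles add up to $(3,\dots,3)$, and every component is \emph{balanced}: its three labels have the same signed count. By~\eqref{ip}, two points of one type $\gamma_i$ or $\delta_i$ agree in at most one label, and are collinear if they agree in none. Also, no two points of types $\delta_6$ or $\gamma_4$ agree at both $0$ and $3$.

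In the next lemma the name of a type stands for the number of points of that type.

\begin{lemma}\label{numbers}
The numbers $\gamma_i=\gamma$ and $\delta_i=\delta$ do not depend on $i$. Either $\omega_i=1$ and $a_i=b_i=c_i=0$ for all $i$, and $\gamma+\delta=9$; or $\omega_i=0$ and $a_i=b_i=c_i=1$ for all $i$, and $\gamma+\delta=7$. In the second case the $21$ points of types $a,b,c$ use each label once with each sign.
\end{lemma}

\begin{proof}
The exceptional point of a root $t_0-t_a$ of component $k$ has projection $-t_0$ or $t_a$. So the points of types $a,b,c$ use each label at $k$ exactly $1-\omega_k$ times with a plus sign. By $\sigma$, the same holds for the minus sign. Also $\sum_xg_k(g_k-1)=6$. Hence
$$a_k+b_k+c_k=a_{k-3}+b_{k-6}+c_{k-5}=a_{k-5}+b_{k-3}+c_{k-6}=3(1-\omega_k).$$
The equation $\sum_xg_0g_3=9$ reads
\begin{equation}\label{pair}
\delta_4+\gamma_6+a_0-a_2-a_5-b_0+b_1+b_3-b_4+c_2+c_3+c_6=9,
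\end{equation}
and its translates and doublings hold as well. Summing the translates gives $3\sum c_i-\sum a_i=63-\sum(\gamma_i+\delta_i)$. With the two doublings, this yields $\sum a_i=\sum b_i=\sum c_i$.

At a primitive seventh root of unity $\zeta$, the Fourier transform of the three equations above has determinant
$$\det\begin{pmatrix}1&1&1\\ \zeta^3&\zeta^6&\zeta^5\\ \zeta^5&\zeta^3&\zeta^6\end{pmatrix}=\pm\sqrt{-7}\ne0.$$
So the $\omega_k$ determine $a_i,b_i,c_i$. With $\omega=\sum\omega_k$, substitution shows that the solution is $a_i=1-\omega+3(\omega_{i-1}+\omega_{i-3})$, together with its doublings. Every pair of indices appears in one of these $21$ expressions, so non-negativity forces $\omega\in\{0,1,7\}$.

Suppose $\omega=\omega_0=1$. Then $a_1=a_3=b_2=b_6=c_4=c_5=3$, and the others vanish. Translating~\eqref{pair} by $1,2,3$ gives $\delta_5+\gamma_0=3$, $\delta_6+\gamma_1=9$ and $\delta_0+\gamma_2=3$. Doubling the first and last of these twice gives $\delta_6,\gamma_1\le3$, a contradiction.

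For $\omega=0$ or $7$, equation~\eqref{pair} shows that $\delta_i+\gamma_{i+d}$ is $7$ or $9$, respectively, for all $i$ and all $d\in\{1,2,4\}$. The lemma follows.
\end{proof}

From now on the name of a type denotes its set of points, or its point if there is only one. Let $\Delta_i$ and $\Gamma_i$ be the sums of the labels at $0$, taken without signs, over $\delta_i$ and $\gamma_i$. In the second case of Lemma~\ref{numbers}, let $\A,\B,\C$ be the labels at $0$ of $a_0,b_0,c_0$, and let $\A',\B',\C'$ be those of $a_4,b_1,c_2$. In the first case let these six symbols be $0$. Each of the two triples has sum $0$. By~\eqref{frame}, $\sum_xg_k(x)\bar x_0=0$. For $k=1$ and $k=3$ this says
\begin{align*}
\Delta_5+\Delta_3-\Gamma_4-\A-\C+\B'-\C'&=0,\\
\Delta_5-\Gamma_1-\Gamma_2-\A+\B+\B'+\C'&=0.
\end{align*}
Four more equations follow by doubling, which permutes both triples cyclically. Summing each group of three shows that $\Delta_3+\Delta_5+\Delta_6=\Gamma_1+\Gamma_2+\Gamma_4=0$. Elimination then gives
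\begin{equation}\label{labelsum}
\Delta_6+\Gamma_4=\B+\B'-\C',\qquad 3\Delta_6=-3\A+(\B-\A)+2(\B'-\A').
\end{equation}

\begin{lemma}\label{first}
The first case of Lemma~\ref{numbers} does not occur.
\end{lemma}

\begin{proof}
By~\eqref{labelsum} and symmetry, each $\gamma_i$ and $\delta_i$ uses the three labels at each of its components equally often. Applying $\sigma$ if necessary, we have $(\delta,\gamma)=(9,0)$ or $(6,3)$.

On the line $\omega_0\omega_3$, the points not of type $\omega$ have profiles among $245$, $126$, $156$, $124$, and they cover each index $0$ or $3$ times. Comparing the indices $2,4,6,5$ shows that each profile occurs $0$ or $3$ times. Any two of the profiles meet, so at most one occurs. By symmetry, a line through two of the $\omega_i$ contains four or seven of them. As $\binom42\nmid\binom72$, all seven lie on one line.

Let another line through $\omega_0$ contain $p_i$ points of $\delta_i$ and $q_i$ points of $\gamma_i$. The profiles give $p_3+p_5+q_0+q_4=p_0+p_5+q_1+q_2=3$ and the doublings of these equations. Hence
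$$p_3=p_5=p_6=p,\quad q_1=q_2=q_4=q,\quad p_0=3-p-2q,\quad q_0=3-2p-q,$$
and $p,q\le1$. The six such lines cover all points of these eight types. So $(\delta,\gamma)=(6,3)$, all six lines have $p=1$, and three have $q=1$. The three lines with $q=0$ split $\delta_0$ into collinear pairs. By translation, $\delta_6$ also splits into collinear pairs.

The three points of $\gamma_2$ identify the labels at $1$ with those at $0$. The three points of $\gamma_4$ do the same for the labels at $3$. A point of $\delta_6$ then becomes a triple $(z_0,z_1,z_3)$ of labels at $0$ with $z_1\ne z_0\ne z_3$. Consider a line through $\omega_0$ with $q=1$. By balance at $1$ and $3$, its point in $\delta_6$ has $z_1$ and $z_3$ equal to the labels of its points in $\gamma_2$ and $\gamma_4$. Its points in $\gamma_1,\gamma_2,\gamma_4$ have distinct labels at $0$, because they are collinear. So $z_0,z_1,z_3$ are distinct, and $z_0$ is the label of the point in $\gamma_1$. The three lines give all three values of $z_0$. The second point of $\delta_6$ with a given $z_0$ must be $(z_0,z_3,z_1)$.

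Thus $\delta_6$ consists of the six permutations of the labels. Two of them are collinear if and only if they have the same sign. There are three of each sign, so $\delta_6$ does not split into collinear pairs.
\end{proof}

We are left with the second case. Denote the labels at $i$ of $a_i,b_i,c_i$ by $\A_i,\B_i,\C_i$. A point of $\gamma_i$ or $\delta_i$ is described by the word formed by its three labels, in the order of Table~\ref{types}.

\begin{lemma}\label{explicit}
After applying $\sigma$ if necessary, the signed labels of $a_i$, $b_i$, $c_i$ are
$$-\A_i+\B_{i+3},\qquad -\B_i+\C_{i+6},\qquad -\C_i+\A_{i+5},$$
and one of the following holds for all $i$:
\begin{enumerate}
\item[(I)] $\delta_i=\{\mathsf{BAB},\mathsf{CCB},\mathsf{CAA}\}$ and $\gamma_i=\{\mathsf{ABC},\mathsf{CCA},\mathsf{BAA},\mathsf{BCB}\}$;
\item[(II)] $\delta_i=\{\mathsf{AAB},\mathsf{CBB},\mathsf{CAC},\mathsf{CCA},\mathsf{BAA},\mathsf{BCB}\}$ and $\gamma_i=\{\mathsf{BCA}\}$.
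\end{enumerate}
\end{lemma}

\begin{proof}
Read modulo $3$, the second equation in~\eqref{labelsum} shows that $(\A',\B',\C')$ is a cyclic shift of $(\A,\B,\C)$. If the two triples are equal, then $\Delta_6+\Gamma_4=2\B-\C$. Four of the seven points of $\delta_6\cup\gamma_4$ then have label $\B$ at $0$, and two of these also agree at $3$, which is impossible. The shift $(\C,\A,\B)$ gives $\Delta_6=\B$, so $\delta\equiv1\pmod3$. The shift $(\B,\C,\A)$ gives $\Delta_6=\B+2\C$ and $\Gamma_4=\B$, so $\delta\in\{3,6\}$. Since $\gamma+\delta=7$, we may use $\sigma$ to assume $3\mid\delta$. Then the last shift occurs at every component, which proves the first claim.

By symmetry, the labels in the three places of $\delta_i$ add up to $\B+2\C$, $\C+2\A$, $\A+2\B$, and those of $\gamma_i$ add up to $\B$, $\C$, $\A$. This fixes the multiplicity of each letter in each place. Now suppose that three words have letter multiplicities $2,1$ in every place, and that any two agree at most once. Then each word has exactly one of the minority letters, so the words are determined. This gives $\delta_i$ when $\delta=3$.

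If $\delta=6$, the multiplicities are $3,2,1$. The three words sharing a letter take all three letters in each other place. So a word with the rarest letter in one place has the commonest letters in the other two. This gives $\mathsf{AAB}$, $\mathsf{CBB}$, $\mathsf{CAC}$, and the observation above gives the rest. The case $\gamma=1$ is clear.

If $\gamma=4$, non-negativity of the inner products of $a_0$ with $\gamma_4$ shows that second letter $\B$ implies first letter $\A$. By doubling, third letter $\C$ implies second letter $\B$. So $\mathsf{ABC}$ occurs, and the observation again gives the rest.
\end{proof}

In both cases $X$ is now known. It is invariant under translation, and under doubling combined with $\A\to\B\to\C\to\A$.

\begin{proposition}\label{A3}
The root system of $L_0$ is not $A_3^7$.
\end{proposition}

\begin{proof}
The points $a_0$ and $b_0$ are collinear. Table~\ref{nbrs} lists the points collinear with both. Each entry is checked by~\eqref{ip}, and the list is complete because it has $\lambda=23$ points in each case. Let $\ell$ be the line $a_0b_0$. The labels of $a_0+b_0$ are $-\A_0-\B_0+\B_3+\C_6$, and the profiles of the other five points of $\ell$ add up to $(1,2,1,3,2,4,2)$. So exactly one of the five has $g_5=0$. We call it $z$. It belongs to $b_4$, $\delta_5$, $\gamma_0$ or $\gamma_2$.

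\begin{table}[ht]
\small
\begin{tabular}{|ccc|ccc|ccc|}
\hline
\rule{0mm}{4mm}$a_2$&$2345\bar0$&$-\A_2+\B_5$&$b_3$&$0235\bar6$&$-\B_3+\C_2$&$c_0$&$0145\bar6$&$-\C_0+\A_5$\\
$a_3$&$3456\bar1$&$-\A_3+\B_6$&$b_4$&$1346\bar0$&$-\B_4+\C_3$&$c_1$&$1256\bar0$&$-\C_1+\A_6$\\
$a_4$&$0456\bar2$&$-\A_4+\B_0$&$b_6$&$1356\bar2$&$-\B_6+\C_5$&$c_5$&$2356\bar4$&$-\C_5+\A_3$\\
\hline
\end{tabular}
\vskip 2mm
\begin{tabular}{|cccc|l|l|}
\hline
Type&Profile&Sign&Components&Case (I)&Case (II)\\
\hline
$\delta_0$&$356$&$+$&$1,2,4$&all three&all six\\
$\delta_2$&$015$&$+$&$3,4,6$&$\mathsf{CCB},\mathsf{CAA}$&$\mathsf{AAB},\mathsf{CBB},\mathsf{CCA}$\\
$\delta_5$&$134$&$+$&$6,0,2$&$\mathsf{BAB}$&$\mathsf{AAB},\mathsf{BAA}$\\
$\delta_6$&$245$&$+$&$0,1,3$&&$\mathsf{BAA}$\\
$\gamma_0$&$124$&$-$&$3,6,5$&$\mathsf{BCB}$&$\mathsf{BCA}$\\
$\gamma_1$&$235$&$-$&$4,0,6$&$\mathsf{ABC},\mathsf{CCA},\mathsf{BCB}$&$\mathsf{BCA}$\\
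$\gamma_2$&$346$&$-$&$5,1,0$&$\mathsf{ABC}$&\\
$\gamma_3$&$045$&$-$&$6,2,1$&$\mathsf{CCA}$&\\
$\gamma_4$&$156$&$-$&$0,3,2$&$\mathsf{ABC},\mathsf{CCA}$&\\
\hline
\end{tabular}
\vskip 3mm
\caption{The points collinear with both $a_0$ and $b_0$.}\label{nbrs}
\end{table}

\emph{Case} (I). No two points of $\delta_0$ are collinear, so $\ell$ contains at most one of them.

If $z\in\gamma_2$, balance at $5$ forces $c_0\in\ell$. Balance at $0$ then forces the points $\mathsf{ABC}$ of $\gamma_1$ and $\gamma_4$. The last point would be $\mathsf{BCA}\in\delta_0$, which does not exist.

If $z\in\gamma_0$, balance at $5$ forces $a_2\in\ell$. The remaining three profiles add up to $(2,1,-1,2,0,3,2)$. One of them has $g_0=g_3=1$, so it belongs to $b_3$. The other two cannot supply a total of $3$ at index $6$.

Let $z=b_4$. This point is not collinear with $b_6$, so $c_5\notin\ell$ by balance at $5$. Balance at $3$ now requires $\mathsf{CCA}\in\gamma_4$, and exactly one of $b_3$ and $\mathsf{ABC}\in\gamma_4$. The label $\B_2$ does not occur, so all counts at $2$ vanish. This requires a point of $\delta_0$ with label $\A_2$, and then $b_3$ and the point of $\gamma_3$. These five points are not balanced at $1$.

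Hence $z\in\delta_5$. Balance at $2$ requires $b_3$ and a point of $\delta_0$. The last two profiles add up to $(0,1,0,0,1,2,2)$. One of them has $g_4=g_6=1$ and $g_3=0$, so it belongs to $a_4$. Thus $\ell$ contains $b_3$ and $a_4$. By translation, the line $a_ib_i$ contains $b_{i+3}$ and $a_{i+4}$ for every $i$. The lines $a_ib_i$ and $a_{i+3}b_{i+3}$ then share $a_i$ and $b_{i+3}$, so they coincide. This puts fourteen points on $\ell$, a contradiction.

\emph{Case} (II). We first show that $z=\gamma_0$. The point $b_4$ is collinear with neither $\gamma_1$ nor $b_6$. If $z=b_4$, balance at $0$ forces $c_0\in\ell$, and then balance at $5$ forces $b_6\in\ell$. So $z\ne b_4$.

Suppose $z\in\delta_5$. By balance at $0$, the line contains neither $c_0$ nor $\gamma_1$, and exactly one point of $\{a_4\}\cup\delta_6$. By balance at $5$ it does not contain $a_2$. By balance at $2$ it contains exactly two points of $\{b_3\}\cup\delta_0$. The last point has $g_1=1$ and no label at $5$, so it lies in $\{c_1\}\cup\delta_2$.

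If $b_3\in\ell$, balance at $1$ forces $c_1$ and $a_4$. Balance at $1$ and $4$ shows that the point of $\delta_0$ is $\mathsf{CCA}$. Then $\C_2$ occurs twice and component $2$ is not balanced. If $b_3\notin\ell$, balance at $1$ forces points of $\delta_6$ and $\delta_2$, and the collinear pair in $\delta_0$ is $\{\mathsf{CBB},\mathsf{BAA}\}$ or $\{\mathsf{CAC},\mathsf{BCB}\}$. The first pair needs the label $\C_2$ on $z$. The second needs the labels $\C_3$ and $\A_4$ on the point of $\delta_2$. Table~\ref{nbrs} has no such points.

So $\gamma_0\in\ell$. By doubling, $\gamma_0$ also lies on $b_0c_0$, and therefore $\ell$ contains $K=\{a_0,b_0,c_0,\gamma_0\}$.

Now let $\ell'$ be the line through the points $x=\mathsf{AAB}$ and $x'=\mathsf{CCA}$ of $\delta_0$. If $\ell'=\ell$, the seventh point would have profile $356$. But $x'$ is the only point of $\delta_0$ collinear with $x$. Hence $\ell'$ contains at most one point of $K$.

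The function $\phi=g_3+g_5+g_6$ is non-negative on $X$, and vanishes exactly on $K\cup\{a_1,b_2,c_4\}$. Its sum over the five points of $\ell'\setminus\{x,x'\}$ is $3$, so it vanishes on at least two of them. Since $(b_2,x')=(c_4,x)=1$, these are $a_1$ and a point of $K$, and $\phi=1$ on the other three. The points $x$, $x'$, $a_1$ contribute $\A_1+\C_1-\A_1$ at component $1$, so another point of $\ell'$ has the signed label $-\C_1$ or $+\A_1$. The points with $-\C_1$ are $c_1$ and $\gamma_2$, and they have $\phi=2$. The points other than $x$ with $+\A_1$ lie in $c_3$, $\delta_4$ and $\delta_6$, and they are not collinear with $x$. This is a contradiction.
\end{proof}

\section{Embedding in a projective plane}\label{sec5}

The last step is an instance of the criterion of Gezek and Tonchev~\cite{GT}. We include the short argument.

\begin{proof}[Proof of Theorem~\ref{embed}]
By Propositions~\ref{cases}, \ref{D12}, \ref{D6}, \ref{D4} and~\ref{A3}, we have $L=\Z^{21}$. Each point is a sum of three of the ovoid vectors $e_1,\dots,e_{21}$. Put $O_i=\{x\in X\mid(x,e_i)=1\}$. These sets have ten points each and meet every line once. Every point lies in three of them, any two of them share one point by~\eqref{mom}, and two non-collinear points lie in exactly one of them.

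The dual geometry is also a $pg(6,6,4)$. So there are $21$ \emph{spreads}, that is, sets of lines partitioning $X$, such that every line is in three of them and any two share one line.

Add the spreads as new points, each incident with the lines it contains, and add the sets $O_i$ as new lines. There are now $91$ points, and every line has ten. Two old points lie on one old line or on one new line, but not both. An old point and a spread lie on exactly one line, and so do two spreads. We have a $2$-$(91,10,1)$ design, which is a projective plane of order $9$. The new points form a maximal arc of degree $3$. The original geometry consists of the points outside this arc and the lines meeting it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By~\cite{LKT} and~\cite{PR}, no projective plane of order $9$ contains a maximal arc of degree $3$. Now apply Theorem~\ref{embed}.
\end{proof}

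\section{A table of small parameters}\label{sec6}

Besides $pg(6,6,4)$, two parameter sets with $v\le80$ are left open in~\cite{AFKL}, namely $(41_5;9,10)$ and $(61_6;14,15)$. In both the point graph would be a conference graph. Rational quadratic forms have been applied to designs since Bruck and Ryser~\cite{BR} and Bose and Connor~\cite{BC}. Bagchi~\cite{Ba} obtained conditions in terms of the discriminant of a rational eigenspace of a strongly regular graph. Here the eigenspaces are irrational, and for prime $v$ their discriminant turns out to depend on $v$ alone.

\begin{theorem}\label{quartic}
Let $\mu=\binom k2$, and suppose that $v=4\mu+1$ is a prime. If a strongly regular $(v_k;\mu-1,\mu)$ configuration exists, then every odd prime dividing the square-free part of $\mu$ is a fourth power modulo $v$.
\end{theorem}

\begin{proof}
The non-principal eigenvalues $r,s$ of the point graph are the roots of $z^2+z-\mu$, each with multiplicity $2\mu$. They lie in $F=\Q(\sqrt v)$. Let $U\subset F^v$ be the $r$-eigenspace, with the standard bilinear form. Let $d$ be $(-1)^\mu$ times the Gram determinant of a basis of $U$. We claim that $F(\sqrt d)$ is the quartic subfield of the $v$-th cyclotomic field.

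Form a matrix $M$ from this basis, its conjugate and the all-one vector. Conjugation acts on the columns by $2\mu$ transpositions, so $\det M$ is rational. Moreover $vd\bar d=(\det M)^2$. Thus the norm of $d$ is $v$ times a rational square, which means that $F(\sqrt d)$ is a cyclic quartic extension of $\Q$.

Let $\mathcal O$ be the ring of integers in the completion of $F$ at a prime not dividing $v$. The orthogonal projection on $U$ has entries in $\mathcal O$, because its denominators involve only $v$ and $r-s=\pm\sqrt v$. So the image of $\mathcal O^v$ is a unimodular $\mathcal O$-lattice, and locally $d$ is a unit up to squares. This lattice is even, since $\sum y_i^2\equiv(\sum y_i)^2=0\pmod{2\mathcal O}$ on it. The signed determinant of an even lattice of even rank is a square modulo $4$. Hence $F(\sqrt d)/F$ is unramified at this prime, also when it divides $2$. So $v$ is the only prime that ramifies in $F(\sqrt d)$, and the claim follows from the Kronecker--Weber theorem.

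Let $p$ be an odd prime dividing $\mu$ to an odd power. Then $v\equiv1\pmod p$, so $F$ embeds in $\Q_p$. Since $(k+r)(k+s)=\mu$, we can choose the embedding so that $k+r$ has odd valuation. The concurrence graph of the lines has the same parameters as the point graph \cite[Theorem~2.3]{AFKL}. So its $r$-eigenspace $U'$, like $U$, is spanned over $\Q_p$ by a unimodular $\Z_p$-lattice. The incidence matrix maps $U'$ onto $U$ and multiplies the form by $k+r$.

Over $\Q_p$, the form on $U$ therefore has one diagonalization with unit entries, and another in which all entries have odd valuation. By Springer's theorem \cite[Chapter~VI]{Lam} it is hyperbolic, so $d$ is a square in $\Q_p$. Thus $p$ splits completely in $F(\sqrt d)$. By the claim, $p$ is a fourth power modulo $v$.
\end{proof}

For example, the known $(13_3;2,3)$ configuration satisfies the condition, as $3\equiv2^4\pmod{13}$. On the other hand, $5^{10}\equiv-1\pmod{41}$ and $3^{15}\equiv-1\pmod{61}$. So there are no $(41_5;9,10)$ or $(61_6;14,15)$ configurations.

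Table~\ref{small} lists all primitive parameter sets with $v\le80$ that pass the necessary conditions of \cite[Section~5]{AFKL}, including those of partial geometries. Entries without a comment are taken from that paper.

\begin{table}[ht]
\begin{tabular}{|l l|l l|}
\hline
$(v_k;\lambda,\mu)$ & Existence & $(v_k;\lambda,\mu)$ & Existence\\
\hline
$(10_3;3,4)$ & yes & $(45_4;3,3)$ & no\\
$(13_3;2,3)$ & yes & $(49_4;5,2)$ & no\\
$(15_3;1,3)$ & yes & $(49_6;17,20)$ & yes\\
$(16_3;2,2)$ & yes & $(50_7;35,36)$ & yes\\
$(25_4;5,6)$ & no & $(61_6;14,15)$ & no, Theorem~\ref{quartic}\\
$(36_5;10,12)$ & yes & $(63_6;13,15)$ & yes\\
$(40_4;2,4)$ & yes & $(64_7;26,30)$ & yes\\
$(41_5;9,10)$ & no, Theorem~\ref{quartic} & $(70_7;23,28)$ & no, Theorem~\ref{main}\\
\hline
\end{tabular}
\vskip 3mm
\caption{Primitive strongly regular configurations with $v\le80$.}\label{small}
\end{table}

\begin{corollary}
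Primitive strongly regular configurations with $k\ge3$ and $v\le80$ exist for exactly ten parameter sets, those marked ``yes'' in Table~\ref{small}.
\end{corollary}

\end{document}
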